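\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{No bounded dilation makes matroid polytopes $h^*$-real-rooted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h^*$-polynomial of the $c$-th dilate of a $d$-dimensional lattice polytope is real-rooted once $c\geq d$ (Jochemko 2018).
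For the classical parking function polytope, and for several other generalized permutahedra, no dilation is needed.
The same was conjectured for all matroid base polytopes in (Ferroni 2022), and was disproved in (Fu 2026).
We show that no bounded dilation repairs the conjecture.
For every large $d$ we construct a connected matroid on $d+1$ elements such that the $c$-th dilate of its base polytope has non-real $h^*$-zeros for every $c\leq\varepsilon\sqrt d$, where $\varepsilon>0$ is an absolute constant.
A Minkowski sum of three simplices has the same property.
We locate these zeros asymptotically: they are rescaled zeros of the Gaussian distribution function.
In particular, $h^*$-distributions of matroid polytopes do not satisfy a central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a $d$-dimensional lattice polytope, and let $\ehr_P(t)$ count the lattice points in $tP$.
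The \emph{$h^*$-polynomial} of $P$ is defined by
\[\sum_{t\geq0}\ehr_P(t)z^t=\frac{h^*(P;z)}{(1-z)^{d+1}}.\]
We say that $P$ is \emph{$h^*$-real-rooted} if all zeros of $h^*(P;z)$ are real.
Hanada, Lentfer, and Vindas-Mel\'endez \cite{HLV} computed the volumes of the generalized parking function polytopes $\mathfrak X_n(a,b)$ and asked for their $h^*$-polynomials.
For $n\geq 3$ these polytopes are now known to be $h^*$-real-rooted, by work of Liu and Zhang \cite{LZ} and Hill, Luo, Trinh, and Vindas-Mel\'endez \cite{HLTV} combined with a theorem of Br\"and\'en \cite{Bra}.

Parking function polytopes are generalized permutahedra \cite{Pos}, and one would like to know how much of this behavior is shared by the whole class.
The central case is that of the base polytope $P(M)$ of a matroid $M$.
De Loera, Haws, and K\"oppe \cite{DHK} conjectured that $h^*(P(M);z)$ is unimodal, and Ferroni \cite[Conjecture 1.3]{Fer} conjectured that it is real-rooted.
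Fu \cite{Fu} recently found graphic counterexamples to the latter conjecture.

Dilation always restores real-rootedness eventually.
This was shown by Brenti and Welker \cite{BW} and Beck and Stapledon \cite{BS}, and Jochemko \cite{Joc} proved that $cP$ is $h^*$-real-rooted for all $c\geq d$.
In the same direction, Avila, Ferroni, and Morales \cite{AFM} proved real-rootedness for Minkowski sums of coordinate simplices whose coefficients are large relative to the dimension.
It is therefore natural to ask whether Ferroni's conjecture holds up to a fixed dilation factor.
Our main result shows that it does not.
To our knowledge, it is the first lower bound on the required factor for generalized permutahedra that grows with the dimension.

\begin{theorem}\label{thm:main}
For every positive integer $k$ there are $\varepsilon>0$ and $d_0$ with the following property.
For every $d\geq d_0$ there is a connected matroid $M_d$ on $d+1$ elements such that, for every integer $c$ with
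\[1\leq c\leq\varepsilon\sqrt d,\]
the polynomial $h^*(cP(M_d);z)$ has at least $k$ non-real zeros with positive real part.
The same conclusion holds for a $d$-dimensional generalized permutahedron that is a Minkowski sum of three simplices.
\end{theorem}

The matroids are explicit and do not depend on $k$ or $c$.
The ground set consists of a set $A$ and $n+1$ disjoint pairs.
The bases are the $(n+1)$-element sets that contain at most one element of $A$ and miss at most two of the pairs.
The phenomenon occurs when $|A|$ is close to $(\sqrt2-1)n$.

Following Braun, Hlavacek, Meza, Morales, and Vindas-Mel\'endez \cite{BHMMV}, the \emph{$h^*$-distribution} of $P$ is the probability distribution with generating function $h^*(P;z)/h^*(P;1)$.
By Harper's method \cite{Har}, real-rooted $h^*$-distributions with growing variance are asymptotically normal; see \cite[Section 4]{BHMMV}.
For matroids this consequence of real-rootedness fails as well.

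\begin{theorem}\label{thm:clt}
The $h^*$-distributions of the polytopes $P(M_d)$ are not asymptotically normal along any subsequence, under any centering and scaling.
\end{theorem}

In Section \ref{sec:transfer}, we prove a general result about a polytope $P$ contained in an $h^*$-real-rooted polytope $Q$.
It converts the proportion of lattice points of $tQ$ that lie in $tP$, for $t$ of order $d^{3/2}$, into information on the complex zeros of $h^*(cP;z)$ near $z=1$.
The guiding idea is that of Yang and Lee \cite{YL}: zeros of a generating function approach the positive axis at a phase transition.

In Section \ref{sec:simplices}, we apply this to a Minkowski sum of three simplices, one of which is reflected.
In Section \ref{sec:matroid}, we pass from that polytope to the matroids $M_d$ and prove Theorems \ref{thm:main} and \ref{thm:clt}.
Section \ref{sec:future} discusses what remains open.
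In particular, we do not prove a matching upper bound of order $\sqrt d$, and we do not settle the unimodality conjecture of \cite{DHK}.

\section{Subpolytopes of an \texorpdfstring{$h^*$}{h*}-real-rooted polytope}\label{sec:transfer}

\subsection{Background}
We use the following theorem of Stanley.

\begin{theorem}[\cite{Sta80,Sta93}]\label{thm:stanley}
The $h^*$-polynomial of a lattice polytope has nonnegative coefficients.
If $P\subseteq Q$ are lattice polytopes, then each coefficient of $h^*(P;z)$ is at most the corresponding coefficient of $h^*(Q;z)$.
\end{theorem}

Let
\[\Phi(s)=\frac12+\frac1{\sqrt{2\pi}}\int_0^s e^{-x^2/2}\,dx\]
be the Gaussian distribution function, regarded as an entire function of $s$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ has infinitely many zeros, none of which is real.
\end{lemma}

\begin{proof}
The function is positive on $\R$ and has order at most $2$.
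If it had finitely many zeros, Hadamard's factorization theorem would give $\Phi=pe^q$ for polynomials $p$ and $q$.
Since $\Phi(x)\to1$ as $x\to+\infty$, both $\operatorname{Re}q|_\R$ and $p$ would be constant.
Then $|\Phi|$ would be constant on $\R$, which is false.
\end{proof}

\subsection{Zeros near \texorpdfstring{$z=1$}{z=1}}

\begin{theorem}\label{thm:transfer}
For all large $d$, let $P_d\subseteq Q_d$ be $d$-dimensional lattice polytopes such that $Q_d$ is $h^*$-real-rooted.
Suppose that there are constants $\gamma,\kappa>0$ such that
\begin{equation}\label{eq:hyp}
\frac{\ehr_{P_d}(t_d)}{\ehr_{Q_d}(t_d)}\longrightarrow\gamma\,\Phi(\kappa\sigma)
\end{equation}
for every sequence of positive integers $t_d$ with $d^{3/2}/t_d\to\sigma\in(0,\infty)$.
Then the following hold.
\begin{enumerate}[(i)]
\item Uniformly for $s$ in compact subsets of $\C$,
\[\frac{h^*(P_d;e^{-s/\sqrt d})}{h^*(Q_d;e^{-s/\sqrt d})}\longrightarrow\gamma\,\Phi(\kappa s).\]
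\item Let $R>0$, and let $U\subseteq\{|s|<R\}\setminus\R$ be a closed disc that has a zero of $\Phi(\kappa s)$ in its interior and none on its boundary.
For all large $d$ and all integers $1\leq c\leq\sqrt d/(2R)$, the polynomial $h^*(cP_d;z)$ vanishes at $z=e^{-cs/\sqrt d}$ for some $s\in U$.
\item No subsequence of the $h^*$-distributions of the $P_d$ is asymptotically normal.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=P_d$, $Q=Q_d$, and $w=e^{-s/\sqrt d}$.
Fix $R>0$ and assume $|s|\leq R$.

We begin with an estimate for $Q$.
Since the zeros of $h^*(Q;z)$ are negative, $h^*(Q;z)/h^*(Q;1)$ is a product of at most $d$ factors $1-p_i+p_iz$ with $0<p_i<1$.
Uniformly for $0\leq p\leq 1$ and complex $|x|\leq1/2$,
\[\log(1-p+pe^x)=px+\tfrac12p(1-p)x^2+O(|x|^3).\]
Put $\mu_d=\sum_ip_i$ and $\tau_d=\frac1d\sum_ip_i(1-p_i)$, so that $0\leq\tau_d\leq1/4$.
Then
\begin{equation}\label{eq:gauss}
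h^*(Q;w)=h^*(Q;1)\exp\left(-\frac{\mu_ds}{\sqrt d}+\frac{\tau_ds^2}{2}+O\Big(\frac{R^3}{\sqrt d}\Big)\right).
\end{equation}
In particular, $h^*(Q;w)\neq0$ for large $d$.
Applying \eqref{eq:gauss} at $s$ and at $\operatorname{Re}s$ gives
\[\frac{h^*(Q;|w|)}{|h^*(Q;w)|}=\exp\left(\tfrac12\tau_d(\operatorname{Im}s)^2+o(1)\right)\leq C_R:=2e^{R^2/8}.\]
By Theorem \ref{thm:stanley}, every $\omega$ with $|\omega|=1$ therefore satisfies
\begin{equation}\label{eq:bound}
|h^*(P;\omega w)|\leq h^*(P;|w|)\leq h^*(Q;|w|)\leq C_R\,|h^*(Q;w)|.
\end{equation}

(i) First let $s=\sigma$ be real and positive, so that $0<w<1$.
Let $T$ be the random nonnegative integer with $\Pr(T=t)$ proportional to $\ehr_Q(t)w^t$.
Since $P$ and $Q$ have the same dimension,
\begin{equation}\label{eq:average}
\frac{h^*(P;w)}{h^*(Q;w)}=\frac{\sum_t\ehr_P(t)w^t}{\sum_t\ehr_Q(t)w^t}=\E\left[\frac{\ehr_P(T)}{\ehr_Q(T)}\right].
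\end{equation}
The probability generating function of $T$ is
\[\E[y^T]=\frac{h^*(Q;wy)}{h^*(Q;w)}\left(\frac{1-w}{1-wy}\right)^{d+1}.\]
Thus $T$ is the sum of a variable with values in $[0,d]$ and a negative binomial variable.
The latter has mean $(d+1)w/(1-w)\sim d^{3/2}/\sigma$ and variance $(d+1)w/(1-w)^2\sim d^2/\sigma^2$.
By Chebyshev's inequality, $T/d^{3/2}\to1/\sigma$ in probability.

Because \eqref{eq:hyp} holds for all sequences and has a continuous limit, it holds uniformly when $d^{3/2}/t$ stays in a compact subset of $(0,\infty)$.
The ratio inside the expectation in \eqref{eq:average} lies in $[0,1]$.
Hence \eqref{eq:average} tends to $\gamma\Phi(\kappa\sigma)$.

By \eqref{eq:bound}, the functions $s\mapsto h^*(P;w)/h^*(Q;w)$ are holomorphic and uniformly bounded on $|s|<R$ for large $d$.
They converge on the interval $(0,R)$, so Vitali's theorem gives locally uniform convergence to $\gamma\Phi(\kappa s)$ on the whole disc.
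Since $R$ is arbitrary, this proves (i).

(ii) Selecting every $c$-th term of the Ehrhart series gives the identity of rational functions
\[\frac{h^*(cP;w^c)}{(1-w^c)^{d+1}}=\frac1c\sum_{\omega^c=1}\frac{h^*(P;\omega w)}{(1-\omega w)^{d+1}}.\]
For $s\in U$ we have $0<|\operatorname{Im}(cs/\sqrt d)|\leq1/2$, so neither $w$ nor $w^c$ equals $1$.
We may therefore rewrite the identity as
\begin{equation}\label{eq:veronese}
c\left(\frac{1-w}{1-w^c}\right)^{d+1}\frac{h^*(cP;w^c)}{h^*(Q;w)}
=\frac{h^*(P;w)}{h^*(Q;w)}+\sum_{\substack{\omega^c=1\\ \omega\neq1}}\left(\frac{1-w}{1-\omega w}\right)^{d+1}\frac{h^*(P;\omega w)}{h^*(Q;w)}.
\end{equation}
For large $d$ we have $|1-w|\leq2R/\sqrt d$.
Every $c$-th root of unity $\omega\neq1$ satisfies
\[|1-\omega|\geq2\sin(\pi/c)\geq4/c\geq8R/\sqrt d,\]
and hence $|1-\omega w|\geq6R/\sqrt d$.
Together with \eqref{eq:bound}, this bounds the sum in \eqref{eq:veronese} by $c\,C_R\,3^{-d-1}$.

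By (i), the left-hand side of \eqref{eq:veronese} thus converges to $\gamma\Phi(\kappa s)$, uniformly for $s\in U$ and $c\leq\sqrt d/(2R)$.
Rouch\'e's theorem shows that it has a zero in $U$ for all large $d$.
The only factor that can vanish is $h^*(cP;w^c)$.

(iii) Let $X_d$ have the $h^*$-distribution of $P_d$.
Given any subsequence, pass to a further one along which $\tau_d$ converges to some $\tau$.
Dividing (i) by its value at $s=0$ and using \eqref{eq:gauss}, we get
\begin{equation}\label{eq:mgf}
\E\exp\left(s\,\frac{\mu_d-X_d}{\sqrt d}\right)\longrightarrow2e^{\tau s^2/2}\,\Phi(\kappa s)\qquad\text{for all }s\in\C.
\end{equation}
Hence $(\mu_d-X_d)/\sqrt d$ converges in distribution to a law with this moment generating function.
By Lemma \ref{lem:Phi} the function has zeros, so the law is neither normal nor a point mass.
By the convergence of types theorem, no other centering and scaling produces a normal limit.
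\end{proof}

\begin{remark}\label{rem:skew}
The right-hand side of \eqref{eq:mgf} is the moment generating function of a skew-normal law \cite{Azz}.
\end{remark}

\section{A Minkowski sum of three simplices}\label{sec:simplices}

Let $N$ and $n$ be positive integers, and put $d=N+n$.
We write points of $\R^d$ as $(a,u)$ with $a\in\R^N$ and $u\in\R^n$.
The positive and negative parts of $u$ are $u^+$ and $u^-$, so that $u=u^+-u^-$.
For a nonnegative vector $x$, we write $|x|$ for the sum of its coordinates.

\begin{definition}
Let $\Delta=\conv(0,e_1,\dots,e_d)$ and $\Delta'=\conv(0,e_{N+1},\dots,e_d)$, and let $-\Delta'$ be the reflection of $\Delta'$ in the origin.
Define the Minkowski sums
\[\fP_{N,n}=\Delta+\Delta'+2(-\Delta')\qquad\text{and}\qquad\fQ_{N,n}=2\Delta+2(-\Delta').\]
\end{definition}

Both are $d$-dimensional lattice polytopes.
After appending the coordinate $-\sum_i a_i-\sum_i u_i$, all their edges are parallel to vectors $e_i-e_j$.
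They are therefore integrally equivalent to generalized permutahedra.

\subsection{Inequality description}

\begin{proposition}\label{prop:ineq}
For every $m\geq0$,
\[m\Delta+m(-\Delta')=\{(a,u): a\geq0,\ |a|+|u^+|\leq m,\ |u^-|\leq m\}.\]
Moreover, $\fP_{N,n}=\{(a,u)\in\fQ_{N,n}:|a|\leq1\}$.
\end{proposition}

\begin{proof}
A point of $m\Delta+m(-\Delta')$ has the form $(a,p-q)$ with $a,p,q\geq0$, $|a|+|p|\leq m$, and $|q|\leq m$.
Since $(p-q)^+\leq p$ and $(p-q)^-\leq q$, it satisfies the stated inequalities.
For the converse, take $p=u^+$ and $q=u^-$.

Since $\Delta'\subseteq\Delta$, we have $\fP_{N,n}\subseteq\fQ_{N,n}$, and clearly $|a|\leq1$ on $\fP_{N,n}$.
Conversely, let $(a,u)\in\fQ_{N,n}$ with $|a|\leq1$.
As $|u^+|\leq2-|a|$, we can write $u^+=p+p'$ with $p,p'\geq0$, $|p|\leq1-|a|$, and $|p'|\leq1$.
Then $(a,u)=(a,p)+(0,p')-(0,u^-)$ lies in $\fP_{N,n}$.
\end{proof}

\begin{example}
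For $N=n=1$, the polytope $\fQ_{1,1}$ is the trapezoid given by $a\geq0$, $a\leq 2$, and $-2\leq u\leq2-a$.
The polytope $\fP_{1,1}$ is its part with $a\leq1$.
\end{example}

\subsection{The ambient polytope}
We use three classical facts about real zeros.
\begin{itemize}
\item If $\sum_j f_jz^j$ and $\sum_j g_jz^j$ have only negative real zeros, then so does $\sum_j f_jg_jz^j$ (Malo; see \cite{RS}).
\item If all zeros of the real polynomial $f_0(z^2)+zf_1(z^2)$ have negative real part, then $f_0$ is real-rooted (Hermite--Biehler; see \cite{RS}).
\item A product of two $h^*$-real-rooted lattice polytopes is $h^*$-real-rooted (Wagner \cite{Wag}).
\end{itemize}

\begin{proposition}\label{prop:ambient}
For every integer $\ell\geq0$, the polytope $\fQ_{N,n}\times[0,1]^\ell$ is $h^*$-real-rooted.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ineq}, the number of lattice points of $m\Delta+m(-\Delta')$ with exactly $j$ negative coordinates is
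\begin{equation}\label{eq:count}
\binom nj\binom mj\binom{m+d-j}{d-j}=\binom nj\binom dj\binom{m+d-j}{d}.
\end{equation}
The three factors on the left choose the positions of the negative coordinates, their values, and the values of the other coordinates.
Hence the $h^*$-polynomial of $\Delta+(-\Delta')$ is
\[h(z)=\sum_j\binom nj\binom djz^j.\]
(For $N=0$ this is the known formula for the root polytope of type $A$ \cite{ABHPS}.)
By Malo's theorem, $h$ has only negative real zeros.
Now $h^*(\fQ_{N,n};z^2)$ is the even part of $(1+z)^{d+1}h(z)$, so $\fQ_{N,n}$ is $h^*$-real-rooted by the Hermite--Biehler theorem.
Wagner's theorem handles the factors $[0,1]$.
\end{proof}

\subsection{Random lattice points}
We next estimate how often a lattice point of $t\fQ_{N,n}$ satisfies the additional inequality $|a|\leq t$.
We use the following standard criterion.

\begin{lemma}\label{lem:normal}
Consider a sequence of integer random variables $X$, each with a log-concave mass function $p$ supported on an interval, together with real numbers $\mu$ and $v\to\infty$.
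Suppose that for every fixed $K$,
\[\log\frac{p(j+1)}{p(j)}=-\frac{j-\mu}{v}+o(v^{-1/2})\qquad\text{uniformly for }|j-\mu|\leq K\sqrt v.\]
Then $(X-\mu)/\sqrt v$ converges in distribution to a standard normal variable.
\end{lemma}

\begin{proof}
Summing the hypothesis gives
\[p(j)=p(\lfloor\mu\rfloor)\exp\left(-\frac{(j-\mu)^2}{2v}+o(1)\right)\qquad\text{for }|j-\mu|\leq K\sqrt v.\]
Let $K\geq2$.
By log-concavity, each step away from this window multiplies $p$ by at most $\exp(-(K-1)/\sqrt v)$.
The mass outside the window is thus $O(e^{-K^2/2}\sqrt v\,p(\lfloor\mu\rfloor))$.
Let $v\to\infty$ and then $K\to\infty$.
\end{proof}

For the rest of the paper, put
\[\beta=2-\sqrt2\qquad\text{and}\qquad\kappa_0=\frac{\beta^2}{4\sqrt2}=\frac{3\sqrt2}{4}-1>0.\]

\begin{proposition}\label{prop:random}
Let $d\to\infty$ with $n=d/\sqrt2+O(1)$ and $d^{3/2}/t\to\sigma\in(0,\infty)$.
Let $(a,u)$ be a uniformly random lattice point of $t\fQ_{N,n}$.
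Then:
\begin{enumerate}[(i)]
\item $\Pr(|a|\leq t)\to\Phi(\kappa_0\sigma)$;
\item in probability, $|a|/t\to1$, $|u^+|/t\to1$, $|u^-|/t\to2$, and $\max_i|u_i|/t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the number of negative coordinates of $u$.
By \eqref{eq:count} with $m=2t$, its mass function $p$ satisfies
\[\frac{p(j+1)}{p(j)}=\frac{(n-j)(d-j)}{(j+1)^2}\cdot\frac{2t-j}{2t+d-j}\qquad(0\leq j<n).\]
This is decreasing in $j$, so $p$ is log-concave.
Put
\[j_0=\frac{nd}{n+d}\qquad\text{and}\qquad v=\frac{n^2d^2}{(n+d)^3}.\]
Then $(n-j_0)(d-j_0)=j_0^2$ and $\frac1{n-j_0}+\frac1{d-j_0}+\frac2{j_0}=\frac1v$.
For $j=j_0+O(\sqrt d)$, Taylor expansion gives
\[\log\frac{(n-j)(d-j)}{(j+1)^2}=-\frac{j-j_0}{v}+O(1/d),\qquad
\log\frac{2t-j}{2t+d-j}=-\frac{\sigma}{2\sqrt d}+o(d^{-1/2}).\]
By Lemma \ref{lem:normal}, $J$ is asymptotically normal with mean $j_0-v\sigma/(2\sqrt d)$ and variance $v$.

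Since $n=d/\sqrt2+O(1)$, we have $v/d\to\beta^3/2$, $N/d\to\beta/2$, and
\[n-j_0-N=\frac{2n^2-d^2}{n+d}=O(1).\]
Let $m=n-J$ be the number of nonnegative coordinates of $u$.
It follows that
\begin{equation}\label{eq:m}
\frac{m-N}{\sqrt d}\ \text{ converges in distribution to a normal variable $G$ of mean }\frac{\beta^3\sigma}{4}\text{ and variance }\frac{\beta^3}{2}.
\end{equation}

Now condition on the set of negative coordinates, and assume that $m=N+O(\sqrt d)$.
Put $k=N+m$.
The coordinates of $a$, followed by the nonnegative coordinates of $u$, form a uniformly random vector $x\in\Z_{\geq0}^k$ with $|x|\leq2t$.
The numbers $x_1+\dots+x_i+i$, for $1\leq i\leq k$, then form a uniformly random $k$-subset of $\{1,\dots,2t+k\}$.
For $0\leq y\leq2t$, let $H_y$ be the number of its elements that are at most $y+N$.
The variable $H_y$ is hypergeometric, and
\begin{equation}\label{eq:H}
|a|\leq y\quad\Longleftrightarrow\quad H_y\geq N.
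\end{equation}

(i) The mass function $q$ of $H_t$ is log-concave, with
\[\frac{q(h+1)}{q(h)}=\frac{k-h}{h+1}\cdot\frac{t+N-h}{t-N+h+1}.\]
For $h=k/2+O(\sqrt d)$ we have $N-h=O(\sqrt d)$, so the logarithm of this ratio is $-4(h-k/2)/k+O(1/d)$.
By Lemma \ref{lem:normal}, $H_t$ is asymptotically normal with mean $k/2$ and variance $k/4$.
Since $k\sim\beta d$, it follows from \eqref{eq:H} that
\[\Pr(|a|\leq t\mid m)=\Phi\left(\frac{m-N}{\sqrt{\beta d}}\right)+o(1),\]
uniformly for $|m-N|\leq K\sqrt d$, for each fixed $K$.
Let $Z$ be a standard normal variable independent of $G$.
By \eqref{eq:m},
\[\Pr(|a|\leq t)\longrightarrow\E\,\Phi\big(G/\sqrt\beta\big)=\Pr\big(\sqrt\beta\,Z\leq G\big)=\Phi\left(\frac{\beta^3\sigma/4}{\sqrt{\beta+\beta^3/2}}\right).\]
As $\beta+\beta^3/2=2\beta^2$, the limit is $\Phi(\kappa_0\sigma)$.

(ii) Fix $0<\eta<1$.
For $y=\lfloor(1\pm\eta)t\rfloor$, the variable $H_y$ has mean $(1\pm\eta+o(1))N$ and variance $O(d)$.
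By Chebyshev's inequality and \eqref{eq:H}, $|a|/t\to1$ in probability.

Next let $\ell=\lceil\eta t\rceil$.
Each of the events $|x|\leq2t-\ell$ and $x_i\geq\ell$ has probability
\[\binom{2t-\ell+k}{k}\Big/\binom{2t+k}{k}\leq\left(1-\frac{\ell}{2t+k}\right)^k.\]
The absolute values of the negative coordinates form a uniformly random vector $x'\in\Z_{>0}^J$ with $|x'|\leq2t$.
Each of the events $|x'|\leq2t-\ell$ and $x'_i>\ell$ has probability
\[\binom{2t-\ell}{J}\Big/\binom{2t}{J}\leq\left(1-\frac{\ell}{2t}\right)^J.\]
Since $k$ and $J$ are both of order $d$, these bounds are exponentially small in $d$.
A union bound shows that $(|a|+|u^+|)/t\to2$, $|u^-|/t\to2$, and $\max_i|u_i|/t\to0$ in probability.
\end{proof}

\begin{remark}
The ratio $n/d\approx1/\sqrt2$ makes the hyperplane $|a|=t$ pass through the bulk of $t\fQ_{N,n}$.
When $t$ has order $d^{3/2}$, the difference between counting lattice points and measuring volume shifts $J$ by an amount comparable to its standard deviation.
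This is why the limit in (i) depends on $\sigma$.
\end{remark}

\section{From three simplices to a matroid}\label{sec:matroid}

We now replace each coordinate $u_i$, including a homogenizing coordinate $u_0$, by a pair of matroid elements.

\begin{definition}\label{def:matroid}
Let $E=A\sqcup B_0\sqcup\dots\sqcup B_n$, where $|A|=N$ and $|B_i|=2$.
For $X\subseteq E$, put
\[r_1(X)=\#\{i:X\cap B_i\neq\emptyset\},\qquad r_2(X)=|X\setminus A|+\min(1,|X\cap A|).\]
Let $M_{N,n}$ be the matroid on $E$ with rank function
\[r(X)=\min\{r_1(X)+2,\ r_2(X),\ n+1\}.\]
\end{definition}

Here $r_1$ and $r_2$ are matroid rank functions, and $r_2-r_1$ is nondecreasing.
Thus $\min\{r_1+2,r_2\}$ is the rank function of a Higgs lift \cite{Bry}, and $M_{N,n}$ is a truncation of it.
Its bases are the sets described in the introduction.

\begin{proposition}\label{prop:matroid}
The matroid $M_{N,n}$ is connected, and $P(M_{N,n})$ is integrally equivalent to a full-dimensional lattice subpolytope of $\fQ_{N,n}\times[0,1]^{n+1}$.
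For every integer $t\geq0$,
\begin{equation}\label{eq:matroidcount}
\ehr_{P(M_{N,n})}(t)=\sum_{(a,u)\in t\fP_{N,n}\cap\Z^d}\ \prod_{i=0}^n\max(0,\,t+1-|u_i|),
\end{equation}
where $u_0=|u^-|-|u^+|-|a|$.
\end{proposition}

\begin{proof}
Write $y(X)=\sum_{e\in X}y_e$.
By Edmonds's theorem \cite{Edm}, $P(M_{N,n})$ consists of the vectors $y\geq0$ with $y(E)=n+1$ and $y(X)\leq r(X)$ for all $X\subseteq E$.
The inequalities $y(X)\leq r_2(X)$ amount to $y\leq1$ and $y(A)\leq1$.
The inequalities $y(X)\leq r_1(X)+2$ amount to
\begin{equation}\label{eq:lift}
y(A)+\sum_{i=0}^n\max(0,\,y(B_i)-1)\leq2.
\end{equation}

Put $a=y|_A$, $u_i=y(B_i)-1$, and $u=(u_1,\dots,u_n)$.
Let $b_i$ be the coordinate of $y$ at the first element of $B_i$.
The equation $y(E)=n+1$ says that $u_0=|u^-|-|u^+|-|a|$, and $(a,u,b_0,\dots,b_n)$ are lattice coordinates on this hyperplane.
The left-hand side of \eqref{eq:lift} equals $\max(|a|+|u^+|,|u^-|)$.
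By Proposition \ref{prop:ineq}, the base polytope is therefore given in these coordinates by
\[(a,u)\in\fP_{N,n},\qquad 0\leq b_i\leq1,\qquad 0\leq u_i+1-b_i\leq1\qquad(0\leq i\leq n).\]

It lies in $\fQ_{N,n}\times[0,1]^{n+1}$.
It has the interior point with all $a_j=1/(2N)$, $u=0$, $b_0=1/4$, and $b_1=\dots=b_n=1/2$.
Its dimension is thus $|E|-1$, which means that $M_{N,n}$ is connected.
Finally, in the $t$-th dilate the conditions on $b_i$ read $0\leq b_i\leq t$ and $u_i\leq b_i\leq u_i+t$.
They have $\max(0,t+1-|u_i|)$ integer solutions, which gives \eqref{eq:matroidcount}.
\end{proof}

\begin{proposition}\label{prop:ratio}
Under the hypotheses of Proposition \ref{prop:random},
\[\frac{\ehr_{\fP_{N,n}}(t)}{\ehr_{\fQ_{N,n}}(t)}\longrightarrow\Phi(\kappa_0\sigma)
\qquad\text{and}\qquad
\frac{\ehr_{P(M_{N,n})}(t)}{(t+1)^{n+1}\ehr_{\fQ_{N,n}}(t)}\longrightarrow e^{-3}\,\Phi(\kappa_0\sigma).\]
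\end{proposition}

\begin{proof}
The first limit is Proposition \ref{prop:random}(i).
By \eqref{eq:matroidcount}, the second ratio equals $\E[\mathbf 1_{|a|\leq t}\,W]$, where
\[W=\prod_{i=0}^n\max\left(0,\,1-\frac{|u_i|}{t+1}\right)\in[0,1].\]
By Proposition \ref{prop:random}(ii), $u_0/t\to0$ in probability.
The same proposition then gives $\max_{0\leq i\leq n}|u_i|/t\to0$ and $\sum_{i=0}^n|u_i|/t\to3$ in probability.
Hence $W\to e^{-3}$ in probability, and the claim follows from Proposition \ref{prop:random}(i).
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:clt}]
We check the hypotheses of Theorem \ref{thm:transfer} for two families.

For the Minkowski sums, given $d$, put $n=\lfloor d/\sqrt2\rfloor$ and $N=d-n$, and take $P_d=\fP_{N,n}$ and $Q_d=\fQ_{N,n}$.
By Propositions \ref{prop:ineq}, \ref{prop:ambient}, and \ref{prop:ratio}, the hypotheses hold with $\gamma=1$ and $\kappa=\kappa_0$.

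For the matroids, write $D$ for the desired dimension, and put
\[n=\lfloor(\sqrt2-1)D\rfloor,\qquad N=D-2n-1,\qquad M_D=M_{N,n}.\]
This matroid is connected and has $D+1$ elements.
The number $d=N+n$ satisfies $d=\beta D+O(1)$ and $n=d/\sqrt2+O(1)$.
Take $Q_D=\fQ_{N,n}\times[0,1]^{n+1}$, and let $P_D\subseteq Q_D$ be the copy of $P(M_D)$ from Proposition \ref{prop:matroid}.
If $D^{3/2}/t\to\sigma$, then $d^{3/2}/t\to\beta^{3/2}\sigma$.
By Propositions \ref{prop:ambient} and \ref{prop:ratio}, the hypotheses hold with $\gamma=e^{-3}$ and $\kappa=\beta^{3/2}\kappa_0$.

Theorem \ref{thm:clt} is now Theorem \ref{thm:transfer}(iii).

For Theorem \ref{thm:main}, fix either family and again denote its dimension by $d$.
By Lemma \ref{lem:Phi}, we can choose $R>0$ and $k$ disjoint closed discs in $\{|s|<R\}\setminus\R$, each centered at a zero of $\Phi(\kappa s)$ and with no zero on its boundary.
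Put $\varepsilon=1/(2R)$.
For large $d$ and every integer $1\leq c\leq\varepsilon\sqrt d$, Theorem \ref{thm:transfer}(ii) gives a zero $e^{-cs/\sqrt d}$ of $h^*(cP_d;z)$ with $s$ in each of the discs.
Since $|cs/\sqrt d|\leq1/2$ and $s\notin\R$, these $k$ zeros are distinct and non-real, and they have positive real part.
\end{proof}

\section{Further Directions and Discussion}\label{sec:future}

\subsection{On the dilation threshold}
Let $c(d)$ be the least integer such that $cP$ is $h^*$-real-rooted for every $d$-dimensional lattice generalized permutahedron $P$ and every integer $c\geq c(d)$.
For large $d$, Theorem \ref{thm:main} and \cite{Joc} give
\[\varepsilon\sqrt d\leq c(d)\leq d.\]
We expect the lower bound to be the truth, but we have not proved this.

\begin{conjecture}
We have $c(d)=O(\sqrt d)$.
\end{conjecture}

If $cP$ is $h^*$-real-rooted, then the sequence $\ehr_P(ct)$ is log-concave in $t$.
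Leake and Mohammadi Yekta \cite{LM} recently proved log-concavity results for lattice-point counts in totally unimodular polytopes.
The following analogue would be a first step towards the conjecture.

\begin{problem}
Decide whether $\ehr_P(t)^2\geq\ehr_P(t-1)\ehr_P(t+1)$ for every lattice generalized permutahedron $P$ and every $t\geq1$.
\end{problem}

\subsection{On parking function polytopes}
The construction relies on the reflected summand $-\Delta'$, which allows each coordinate $u_i$ to take either sign.
After translation, parking function polytopes are instead down-closed subsets of the nonnegative orthant.

\begin{problem}
Decide whether a bounded dilation makes every integral polymatroid, and in particular every rational parking function polytope, $h^*$-real-rooted.
\end{problem}

\subsection{On unimodality}
Skew-normal densities are log-concave.
By Remark \ref{rem:skew}, our examples are therefore consistent with the unimodality conjecture of \cite{DHK}.
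They do show that the conjecture cannot be proved by a Gaussian approximation valid for all large connected matroids.

\begin{problem}
Determine all limit laws of $h^*$-distributions of matroid base polytopes.
Are they always log-concave?
\end{problem}

\end{document}
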